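\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\CD{{\mathcal D}}
\def\CK{{\mathcal K}}
\def\CV{{\mathcal V}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Difference equations with arbitrary shifts]
{Difference equations with arbitrary shifts and orthogonal polynomials
of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the partial difference equation
$$
  \CD u:=\sum_s \big[A_s(x)\Delta_s\nabla_s u+B_s(x)\Delta_s u\big]=\lambda u,
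$$
where $s$ runs over an arbitrary finite subset of $\RR^d$, $\deg A_s\le 2$ and
$\deg B_s\le 1$. We find all such equations, and all positive measures not
supported on a cubic hypersurface, for which the orthogonal polynomials of each
positive degree are solutions with a common nonzero eigenvalue. No lattice,
boundary condition or self-adjointness is assumed. Apart from the Hahn,
Krawtchouk, Meixner and Charlier equations there is exactly one further family.
As an application, a problem of Iliev and Xu on equations with diagonal shifts
is solved, for measures with large enough support, in two variables and, when
the eigenvalue is not linear in the degree, in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

For $s\in\RR^d$, the shift and the two difference operators with step $s$ are
$$
 E^s f(x)=f(x+s),\qquad \Delta_s=E^s-I,\qquad \nabla_s=I-E^{-s}.
$$
When $s$ is the coordinate vector $e_i$ we write $E_i$, $\Delta_i$, $\nabla_i$.
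In one variable, the equation $A\Delta\nabla u+B\Delta u=\lambda u$ with
$\deg A\le2$ and $\deg B\le1$ characterizes the polynomials of Hahn, Krawtchouk,
Meixner and Charlier; see \cite{NSU}.

In several variables the corresponding question, a discrete version of the
problem of Krall and Sheffer \cite{KS}, has been studied for the equation
\begin{equation}\label{eq:old}
 \sum_{i,j=1}^d A_{i,j}\Delta_i\nabla_j u+\sum_{i=1}^d B_i\Delta_i u=\lambda u .
\end{equation}
Xu \cite{X} treated $d=2$. He assumed that the operator is self-adjoint, that
$A_{i,j}$ vanishes on a part of the boundary, and that
$\deg(A_{1,2}-A_{2,1})\le1$, and he asked whether other equations appear without
these assumptions. The most complete classification known to us is that of Iliev
and Xu \cite{IX}, which covers every $d$ and contains families not found in
\cite{X}; further domains were added in \cite{IX2}. In \cite{IX} the weight lives
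on a lattice set that is not contained in a cubic hypersurface, the operator is
self-adjoint, and $A_{i,j}$ vanishes on $x_j=0$. From this it is deduced that
$\deg(A_{i,j}-A_{j,i})\le1$.

These results depend on the fact that \eqref{eq:old} has only the steps $\pm e_i$
and $e_i-e_j$. In \cite[Remark 2.4]{IX} the classification with the additional
steps $\pm(e_i+e_j)$ is proposed as a much harder problem.

In this paper the steps are left completely free. We study
\begin{equation}\label{eq:new}
  \CD u=\sum_s\big[A_s\Delta_s\nabla_s u+B_s\Delta_s u\big]=\lambda u,
  \qquad \deg A_s\le 2,\quad \deg B_s\le 1,
\end{equation}
where the sum is over any finite set of vectors in $\RR^d$, which need not lie in
a lattice. This class contains all equations classified in \cite{X,IX}. The
orthogonality is with respect to any positive measure with finite moments whose
support is not contained in a cubic hypersurface. Our main result,
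Theorem \ref{thm:main}, lists all equations and all measures. That the measure is
discrete, that it lives on the lattice points of a polyhedron, and that the
coefficients satisfy boundary conditions are now conclusions. The list has one
family that is not of the form \eqref{eq:old}. It includes a nine-point equation
for the weight $\binom{N_1}{x_1+x_2}\binom{N_2}{x_1-x_2}$ on $\ZZ^2$.

In the problem of Iliev and Xu the degrees of the coefficients are not
prescribed. Theorem \ref{thm:diag} reduces it to \eqref{eq:new} when $d=2$, and
for every $d$ when the eigenvalue is not linear in the degree, provided that the
support is not contained in a hypersurface of degree $12$. For linear eigenvalues
and $d\ge3$ our result on that problem is only partial.

The method of \cite{X,IX} is to solve compatibility conditions for the
coefficients, one set of steps at a time. We use instead that every summand of
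\eqref{eq:new} must commute with $\CD$. For the Hahn operator this is a known
symmetry, see \cite{IX2}. At the vertices of the convex hull of the steps it
forces the coefficients to split into linear factors, as in the Ore--Sato theorem
on hypergeometric terms \cite{AP}. A related structure was obtained in a
different way by Kr\"uhner and Larsson \cite{KL} for Markov processes with affine
jump rates on compact sets.

The next section fixes the notation and defines admissible operators. In
Section 3 we prove that they are self-adjoint and we factor their coefficients.
The classification is carried out in Section 4. Equations with diagonal shifts
are the subject of Section 5.

\section{Preliminaries and admissible operators}

\subsection{Orthogonal polynomials}

Throughout, $d\ge2$ and $\mu$ is a probability measure on $\RR^d$ with finite
moments and support $V$. If $\mu$ is discrete, $W(x)$ denotes a constant multiple
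of the mass at $x$, so that $W=0$ outside $V$. Let $\Pi_n$ be the space of real
polynomials of degree at most $n$ and let $\la f,g\ra=\int fg\,d\mu$. The null
space of this form is the ideal $I(V)$ of polynomials that vanish on $V$, and
$$
  \RR[V]:=\RR[x]/I(V)=\CV_0\oplus\CV_1\oplus\cdots,
$$
where $\CV_n$ consists of the classes of those polynomials in $\Pi_n$ that are
orthogonal to $\Pi_{n-1}$. We say that $V$ \emph{determines} $\Pi_m$ if
$I(V)\cap\Pi_m=\{0\}$. This holds, for example, if $V$ contains an affine copy of
$\{x\in\NN_0^d:|x|\le m\}$. Here and below $|x|$ is the sum of the coordinates of
$x$, and $(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{lemma}\label{lem:zero}
If a finite sum $\sum_u f_uE^u$ with polynomial coefficients maps $\RR[x]$ into
$I(V)$, then every $f_u$ belongs to $I(V)$.
\end{lemma}

\begin{proof}
For $x\in V$, a polynomial can take arbitrary values at the points $x+u$.
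\end{proof}

\subsection{Admissible difference operators}

We write our operators as
\begin{equation}\label{eq:D}
   \CD=\sum_{s\in S}c_s(x)(E^s-I),
\end{equation}
where $S\subset\RR^d\setminus\{0\}$ is finite and the $c_s$ are nonzero real
polynomials. The elements of $S$ are the \emph{steps}, and $c_s=0$ for
$s\notin S$.

\begin{definition}
The operator $\CD$ is admissible for $\mu$ if there are numbers $\lambda_n$ such
that $\CD u=\lambda_nu$ on $V$ for every polynomial $u$ whose class is in
$\CV_n$, and $\lambda_n\ne0$ whenever $n\ge1$ and $\CV_n\ne\{0\}$. It is of
second order if $c_s\in\Pi_2$ and $c_s-c_{-s}\in\Pi_1$ for all $s$.
\end{definition}

The operators of second order are exactly those in \eqref{eq:new}, since
\begin{equation}\label{eq:Ds}
 \CD_s:=c_s(E^s-I)+c_{-s}(E^{-s}-I)=c_{-s}\Delta_s\nabla_s+(c_s-c_{-s})\Delta_s .
\end{equation}
The operator in \eqref{eq:old} has $c_{e_i-e_j}=-A_{i,j}$,
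$c_{e_i}=B_i+\sum_kA_{i,k}$ and $c_{-e_i}=\sum_kA_{k,i}$. It is therefore of
second order if $A_{i,j}\in\Pi_2$ and $B_i,\,A_{i,j}-A_{j,i}\in\Pi_1$.

\begin{lemma}\label{lem:Gamma}
Let $\CD$ be admissible and let $\varphi$ be a homogeneous polynomial of degree
$k\ge1$. Then
$$
 \sum_s c_s(x)\varphi(s)\equiv
 \varphi(x)\sum_{j=0}^k(-1)^{k-j}\binom kj\lambda_j \mod \Pi_{k-1}+I(V).
$$
\end{lemma}

\begin{proof}
The left side is obtained by applying $\CD$ to $\varphi(y-x)$ in the variable $y$
and setting $y=x$. The part of $\varphi(y-x)$ of degree $j$ in $y$ equals
$(-1)^{k-j}\binom kj\varphi(x)$ at $y=x$, and $\CD u\equiv\lambda_ju$ modulo
$\Pi_{j-1}+I(V)$ for $u\in\Pi_j$.
\end{proof}

Let $C_s$ be the homogeneous part of degree two of $c_s$. If $\CD$ is admissible
and of second order and $V$ determines $\Pi_2$, the lemma gives
\begin{equation}\label{eq:ab}
 \sum_s c_s(x)\,s=bx+\mathrm{const},\qquad \sum_s C_s(x)\,ss^T=2a\,xx^T,
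\end{equation}
where $b=\lambda_1\ne0$ and $2a=\lambda_2-2\lambda_1$. In particular, $S$ spans
$\RR^d$. In the other direction, if an operator of second order satisfies
\eqref{eq:ab}, then by Taylor's formula
\begin{equation}\label{eq:top}
  \CD u\equiv \big(an(n-1)+bn\big)u \mod \Pi_{n-1},\qquad u\in\Pi_n .
\end{equation}

\section{Self-adjointness and the form of the coefficients}

\subsection{Self-adjointness}

Put $X_s=c_sE^s$.

\begin{proposition}\label{prop:adj}
If $\CD$ is admissible, then $\la X_sf,g\ra=\la f,X_{-s}g\ra$ for all $s\ne0$ and
all polynomials $f,g$.
\end{proposition}

\begin{proof}
Let $\Lambda_s(h)=\int[c_s(x)h(x)-c_{-s}(x)h(x-s)]\,d\mu$. Since $\CD$ acts by
scalars on the mutually orthogonal spaces $\CV_n$,
$$
 \sum_s\Lambda_s\big(f(\cdot+s)g\big)=\la\CD f,g\ra-\la f,\CD g\ra=0 .
$$
For polynomials $\varphi$ and $h$, the product $\varphi(y-x)h(x)$ is a sum of
terms $f(y)g(x)$. Hence $\sum_s\varphi(s)\Lambda_s(h)=0$. As $\varphi$ is
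arbitrary, each $\Lambda_s$ vanishes. Now take $h=f(\cdot+s)g$.
\end{proof}

Thus $X_s$ preserves $I(V)$ and acts on $\RR[V]$, and each $\CD_s$ is symmetric.
If $c_{-s}=0$, then $c_s=X_s1\in I(V)$. So $S=-S$ if $V$ determines a space
$\Pi_m$ that contains the coefficients.

\begin{corollary}\label{cor:finite}
If $\CD$ is admissible and $V$ is finite, then
\begin{equation}\label{eq:bal}
   c_s(x)W(x)=c_{-s}(x+s)W(x+s),\qquad x\in\RR^d,\quad s\ne0 .
\end{equation}
In particular, if $x\in V$ and $c_s(x)\ne0$, then $x+s\in V$ and
$c_{-s}(x+s)\ne0$. The graph on $V$ with these edges $\{x,x+s\}$ is connected.
\end{corollary}

\begin{proof}
Equation \eqref{eq:bal} restates $\Lambda_s=0$. The indicator function of a
connected component lies in $\RR[V]$ and is annihilated by $\CD$, so it belongs
to $\CV_0$.
\end{proof}

\subsection{Factorization of the coefficients}

In this subsection $\CD$ is admissible and of second order, and $V$ determines
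$\Pi_3$. A real linear form $\eta$ is called \emph{generic} if it is injective on
$S\cup\{0\}$. We then let $v(\eta)$ be the step at which $\eta$ is largest. The
steps $v(\eta)$ are the vertices of the convex hull of $S$, so they span $\RR^d$,
and $v(-\eta)=-v(\eta)$.

\begin{lemma}\label{lem:comm}
If $\eta$ is generic, $v=v(\eta)$, $t\in S$ and $\eta(t)>0$, then
\begin{equation}\label{eq:comm}
   c_v(x)c_t(x+v)=c_t(x)c_v(x+t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Ds}, the symmetric operator $\CD_t$ preserves each $\Pi_n$. It
therefore preserves each $\CV_n$ and commutes with $\CD$ on $\RR[V]$. The shift
$v$ is the only one in $\CD$ that maximizes $\eta$, and $t$ is the only such
shift in $\CD_t$. Hence the coefficient of $E^{v+t}$ in $[\CD,\CD_t]$ is the
difference of the two sides of \eqref{eq:comm}. It lies in $\Pi_3$, and in $I(V)$
by Lemma \ref{lem:zero}.
\end{proof}

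Let $G$ be the additive group generated by $S$. A real linear form $\ell$ is
\emph{primitive} if $\ell(G)=\ZZ$. For a polynomial $h$ of one variable put
$$
 h^{[n]}(y)=h(y)h(y+1)\cdots h(y+n-1)\quad(n\ge1),\qquad h^{[n]}=1\quad(n\le0).
$$

\begin{theorem}\label{thm:factor}
There are nonzero constants $\kappa_t$ and, for each primitive $\ell$, a monic
real polynomial $h_\ell$, such that
\begin{equation}\label{eq:factor}
   c_t(x)=\kappa_t\prod_\ell h_\ell^{[\ell(t)]}\big(\ell(x)\big),\qquad t\in S .
\end{equation}
The forms with $h_\ell\ne1$ are finite in number and span the dual of $\RR^d$.
\end{theorem}

\begin{proof}
Let $q\in\CC[x]$ be an irreducible factor of some coefficient $c_{t_0}$. We first
show that $q$ is a function of a primitive form. Let $L$ be the proper subspace
of those $u\in\RR^d$ for which the directional derivative $\partial_uq$ is zero.
The polynomials $q(\cdot+u)$ and $q$ are proportional exactly when $u\in L$. In
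the group ring of $G/(G\cap L)$ define $n_t=\sum_u m_t(u)T^u$, where $m_t(u)$ is
the multiplicity of $q(\cdot+u)$ in $c_t$, and let $|n_t|=\sum_um_t(u)$. By
\eqref{eq:comm}, $n_v(T^t-1)=n_t(T^v-1)$. Applying the additive map
$T^u\mapsto u$, we get
\begin{equation}\label{eq:mass}
   |n_v|\,t-|n_t|\,v\in L\qquad\text{if } v=v(\eta),\ t\in S,\ \eta(t)>0 .
\end{equation}
Choose $\eta$ with $v\notin L$. Replacing $\eta$ by $-\eta$ if necessary, we have
$\eta(t_0)>0$. Since $|n_{t_0}|>0$, \eqref{eq:mass} shows that $|n_v|>0$. As
$S=-S$, it then shows that $S\subset\QQ v+L$. So $L$ is the kernel of a primitive
form, and $q$ is a function of that form.

Now fix a primitive $\ell$. Let $f_t$ be the monic polynomial for which
$f_t(\ell(x))$ is, up to a constant, the product of all irreducible factors of
$c_t$ that are functions of $\ell$. It is real. In the situation of
Lemma \ref{lem:comm},
\begin{equation}\label{eq:one}
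 f_v(y)f_t(y+\ell(v))=f_t(y)f_v(y+\ell(t)),\qquad
 \ell(v)\deg f_t=\ell(t)\deg f_v ,
\end{equation}
where the second equation compares the sums of the roots in the first. We take
$\eta$ so close to $\ell$ that $\ell(v)>0$ and that $\eta(t)>0$ for all steps
with $\ell(t)>0$. For a given step with $\ell(t)=0$ we can also arrange
$\eta(t)>0$, and so $f_t=1$ for such steps. For $\ell(t)>0$ we obtain
$\deg f_t=k\ell(t)$ with $k$ independent of $t$. These numbers $\ell(t)$ have
greatest common divisor one, so $k$ is an integer.

If $k=0$, put $h_\ell=1$. If $k>0$, then $\ell\le2$ on $S$, so some step $t_1$
has $\ell(t_1)=1$, and we put $h_\ell=f_{t_1}$. By \eqref{eq:one} for $t_1$, the
rational function $f_v/h_\ell^{[\ell(v)]}$ has period one, so it equals $1$. Then
\eqref{eq:one} shows that $f_t/h_\ell^{[\ell(t)]}$ has period $\ell(v)$ whenever
$\ell(t)>0$, so it equals $1$ too. The steps with $\ell(t)<0$ are covered by
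$-\ell$. This proves \eqref{eq:factor}, with finitely many $h_\ell\ne1$.

Finally, if all forms with $h_\ell\ne1$ vanish at $u$, then all $c_t$ are
invariant under translation by $u$. By \eqref{eq:ab}, $bu=0$, so $u=0$.
\end{proof}

\subsection{A condition for finite support}

\begin{lemma}\label{lem:supp}
Let $y$ be an affine function on $\RR^d$ and let $c_+,c_-$ be polynomials of
degree two in $y$ with the same leading coefficient. If the operator
$$
 Tf(y)=c_+(y)\big(f(y+1)-f(y)\big)+c_-(y)\big(f(y-1)-f(y)\big)
$$
is symmetric with respect to $\mu$ on polynomials in $y$, then $y$ takes only
finitely many values on $V$.
\end{lemma}

\begin{proof}
Suppose not, and make $c_\pm$ monic. The orthonormal polynomials $p_n(y)$ exist
for all $n$ and satisfy
$yp_n=\sqrt{u_{n+1}}\,p_{n+1}+\beta_np_n+\sqrt{u_n}\,p_{n-1}$ with $u_n>0$.
Moreover $Tp_n=\tau_np_n$, where $\tau_n=n^2+cn$ for some $c$. The diagonal
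entries of the identity $[[T,y],y]=T+c_++c_-$ are
$$
 2(\tau_n-\tau_{n+1})u_{n+1}+2(\tau_n-\tau_{n-1})u_n
 =\tau_n+2(u_{n+1}+u_n)+(c_++c_-)(\beta_n),
$$
that is,
$$
 2(2n-2+c)u_n-2(2n+2+c)u_{n+1}=\tau_n+(c_++c_-)(\beta_n).
$$
The right side tends to $+\infty$, because $c_++c_-$ is bounded below. Hence, for
large $n$, the positive numbers $(2n-2+c)u_n$ decrease by at least one at each
step, which is impossible.
\end{proof}

\section{Difference equations and their weight functions}

\subsection{The list of equations}

We use coordinates $y_i$, with unit vectors $\ve_i$. When the $y_i$ are subject
to a relation $|y|=N$, the operator acts on functions on that hyperplane.

\medskip\noindent
{\bf I. Charlier, Krawtchouk and Meixner equations.} The space is a product of
blocks, $\CD$ is the sum of the operators of the blocks, $W$ is the product of
their weights, and $\lambda_n=-n$. A Charlier block has one variable
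$y\in\NN_0$, and its operator and weight are
\begin{equation}\label{eq:Ch}
 \alpha(E-I)+y(E^{-1}-I),\qquad \alpha^y/y!,\qquad \alpha>0 .
\end{equation}
Any other block has variables $y_0+\dots+y_k=N$ and parameters
$p_0+\dots+p_k=1$, where $k\ge1$, and its operator and weight are
\begin{equation}\label{eq:Kr}
 \sum_{i\ne j}p_iy_j(E^{\ve_i-\ve_j}-I),\qquad
 (-N)_{y_1+\dots+y_k}\prod_{i=1}^k\frac{(-p_i/p_0)^{y_i}}{y_i!},
\end{equation}
with $y_1,\dots,y_k\in\NN_0$. Either $N\in\NN$ and all $p_i>0$ (Krawtchouk), or
$N<0$ and $p_1,\dots,p_k<0$ (Meixner).

\medskip\noindent
{\bf II. Hahn equations.} Here $y_0+\dots+y_d=N$ and
\begin{equation}\label{eq:Hahn}
 \CD=\sum_{i\ne j}(y_i+\alpha_i)y_j(E^{\ve_i-\ve_j}-I),\qquad
 \lambda_n=-n(n+|\alpha|-1).
\end{equation}
There are two kinds of weights. In the first, $N\in\NN$ and
\begin{equation}\label{eq:W1}
 W=\prod_{i=0}^d\frac{(\alpha_i)_{y_i}}{y_i!},\qquad
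 V=\{y\in\NN_0^{d+1}:|y|=N,\ W(y)\ne0\}.
\end{equation}
In the second, $\alpha_i=-l_i$ with $l_i\in\NN$ for $1\le i\le d$, the set $V$ is
the box of integer points $0\le y_i\le l_i$, $1\le i\le d$, and
\begin{equation}\label{eq:W2}
 W=\frac{(-N)_{y_1+\dots+y_d}}{(1-N-\alpha_0)_{y_1+\dots+y_d}}
   \prod_{i=1}^d\frac{(-l_i)_{y_i}}{y_i!}.
\end{equation}
In both cases the real parameters are such that $W$ is finite, nonzero and of one
sign on $V$.

\medskip\noindent
{\bf III. Squared Krawtchouk equations.} Let $N=(N_1,\dots,N_d)\in\NN^d$ and
$$
  \CK=\sum_{i=1}^d\big[(N_i-y_i)E^{\ve_i}+y_iE^{-\ve_i}\big].
$$
The operator, the weight and the eigenvalues are
\begin{equation}\label{eq:sq}
 \CD=\CK^2-|N|^2+\rho(\CK-|N|),\quad W=\prod_{i=1}^d\binom{N_i}{y_i},\quad
 \lambda_n=2n(2n-2|N|-\rho).
\end{equation}
If $\rho\ne0$, then $V$ is the box of integer points $0\le y_i\le N_i$. If
$\rho=0$, then $V$ is the part of this box on which $|y|$ has a given parity.

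\medskip
Families I and II, together with explicit bases, can be found in \cite{IX,IX2}.
In family III the solutions are restrictions of products of Krawtchouk
polynomials, so it is the equation and the domain, rather than the polynomials,
that are absent from the earlier lists. For $\rho=0$ and $N_1=\dots=N_d=1$ it is
the well-known eigenvalue problem of the halved cube \cite{BCN}.

For $d=2$ and $\rho=0$, put $y_1=x_1+x_2$, $y_2=x_1-x_2$ and $\bar y_i=N_i-y_i$.
The even part of the box becomes a tilted rectangle in $\ZZ^2$, and the steps
become the eight neighbors of the origin. Placed at the positions $s$, the
coefficients $c_s$ are
\begin{equation}\label{eq:nine}
 \begin{matrix}
  y_2(y_2-1) & 2\bar y_1y_2 & \bar y_1(\bar y_1-1)\\
  2y_1y_2 & \cdot & 2\bar y_1\bar y_2\\
  y_1(y_1-1) & 2y_1\bar y_2 & \bar y_2(\bar y_2-1).
 \end{matrix}
\end{equation}

\subsection{The classification}

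\begin{theorem}\label{thm:main}
Let $\CD$ be of second order, with any finite set of steps in $\RR^d$, and
admissible for $\mu$. Assume that $V$ determines $\Pi_3$. Then, after an affine
change of variables and multiplication of $\CD$ by a nonzero constant, the pair
$(\CD,\mu)$ belongs to one of the families {\rm I}, {\rm II}, {\rm III}.
Conversely, for each pair in these families, $\CD u=\lambda_nu$ for all
$u\in\CV_n$.
\end{theorem}

\begin{proof}
For the converse one checks \eqref{eq:ab} and \eqref{eq:bal} directly from the
formulas. By \eqref{eq:bal}, $\CD$ is symmetric. If $u\in\CV_n$, then
$\CD u-\lambda_nu$ lies in $\Pi_{n-1}$ by \eqref{eq:top} and is orthogonal to
$\Pi_{n-1}$, so it vanishes on $V$.

For the direct statement we start from \eqref{eq:factor} and distinguish two
cases.

\medskip\noindent
{\bf Case 1: all $c_t$ belong to $\Pi_1$.}
Let $\ell_1,\dots,\ell_r$ be the forms with $h_\ell\ne1$. These $h_\ell$ have
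degree one, and the functions $y_i=-h_{\ell_i}(\ell_i(x))$ give an affine
embedding of $\RR^d$ in $\RR^r$. By \eqref{eq:factor} for $t$ and $-t$, every
step becomes $\pm\ve_i$ or $\ve_i-\ve_j$. Moreover $c_{\ve_i}$ is constant,
$c_{-\ve_i}$ is a multiple of $y_i$, and $c_{\ve_i-\ve_j}=\gamma_{ij}y_j$. We
normalize $\CD$ so that $b=-1$, that is, $\CD y_i=-y_i+\mathrm{const}$.

Join $i$ and $j$ if $\ve_i-\ve_j\in S$. Since $S$ spans $\RR^d$, the image of the
embedding is a product over the components $B$ of this graph. If $\ve_i\in S$ for
some $i\in B$, the factor is $\RR^B$. Then $\gamma_{ij}$ is the coefficient of
$y_j$ in $\CD y_i$ and must vanish. So $B$ is a single point and its operator is
that of \eqref{eq:Ch}. Otherwise the factor is a hyperplane $\sum_By_i=N$, and
$$
  \sum_{j\ne i}\gamma_{ij}y_j+\Big(1-\sum_{j\ne i}\gamma_{ji}\Big)y_i
$$
is a multiple $p_i\sum_By_j$. Hence $\gamma_{ij}=p_i$ and $\sum_Bp_i=1$, which
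gives the operator of \eqref{eq:Kr}.

It remains to find the parameters and $\mu$. By \eqref{eq:top}, the equations
$\int\CD u\,d\mu=0$ determine all moments recursively, as polynomials in the
parameters. Polynomial identities for the Poisson and multinomial distributions
therefore hold for all values of the parameters. In a block \eqref{eq:Ch} we get
$\alpha=\Var y>0$. In a block \eqref{eq:Kr} we get
\begin{gather*}
 \Var\Big(\sum\xi_iy_i\Big)=N\Big[\sum p_i\xi_i^2-\Big(\sum p_i\xi_i\Big)^2\Big],\\
 \la P_n,P_n\ra=n!\,N(N-1)\cdots(N-n+1)\,\big(p_i(1-p_i)\big)^n,
\end{gather*}
where $P_n(y_i)$ is the monic eigenfunction of degree $n$. The variance is
positive unless all $\xi_i$ are equal; in particular $Np_i(1-p_i)>0$. If $N>0$,
then $0<p_i<1$, and the second formula forces $N\in\NN$. If $N<0$, no two
parameters $p_i,p_j$ are positive, since a nonzero $\xi$ supported on $\{i,j\}$
with $\sum p_k\xi_k=0$ would give a negative variance. So exactly one is
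positive, and we call it $p_0$.

Thus $\mu$ has the same moments as a measure of family I. That measure has a
finite exponential moment, so it is determined by its moments and equals $\mu$.

\medskip\noindent
{\bf Case 2: some $c_t$ has degree two.}
Choose one form from each pair $\pm\ell$ with $h_\ell h_{-\ell}\ne1$, and call
these forms $\ell_1,\dots,\ell_r$. They embed $\RR^d$ in $\RR^r$. Write
$t_i=\ell_i(t)$ and $k_i^\pm=\deg h_{\pm\ell_i}$. If $\deg c_t=2$, then
$C_t=C_{-t}$, so that \eqref{eq:factor} gives
\begin{equation}\label{eq:k}
  k_i^+=k_i^-\ge1\ \text{ whenever } t_i\ne0,\qquad \sum_ik_i^+|t_i|=2 .
\end{equation}
For the other steps, $\sum_i(k_i^++k_i^-)|t_i|=\deg c_t+\deg c_{-t}\le2$. Hence
every step is one of $\pm\ve_i$, $\pm2\ve_i$, $\pm\ve_i\pm\ve_j$, and
$$
 C_{\ve_i\pm\ve_j}=\gamma_{ij}^\pm\ell_i\ell_j,\qquad
 C_{2\ve_i}=\gamma_i\ell_i^2,\qquad C_{\ve_i}=\gamma_i'\ell_i^2
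$$
with constants that may be zero. By \eqref{eq:k}, $\gamma_i\ne0$ requires
$k_i^+=1$ and $\gamma_i'\ne0$ requires $k_i^+=2$, so $\gamma_i\gamma_i'=0$. The
second equation in \eqref{eq:ab} now reads
\begin{equation}\label{eq:gam}
 \gamma_{ij}^+-\gamma_{ij}^-=a\quad(i\ne j),\qquad
 \sum_{j\ne i}(\gamma_{ij}^++\gamma_{ij}^-)\ell_j+(4\gamma_i+\gamma_i')\ell_i
 =a\ell_i .
\end{equation}

Join $i$ and $j$ if one of $\ve_i\pm\ve_j$ is a step, and let $B$ be a component
of this graph. Steps chosen along a spanning tree of $B$ span a hyperplane
$\sum\pm t_i=0$ of $\RR^B$. So there are two possibilities.
\begin{enumerate}
\item[(i)] After a change of signs, $\sum_B\ell_i=0$. The only steps in $\RR^B$
are then of the form $\ve_i-\ve_j$, and $\gamma_{ij}^-=-a$ for $i,j\in B$.
\item[(ii)] The $\ell_i$, $i\in B$, are linearly independent. Then
\eqref{eq:gam} gives $\gamma_{ij}^\pm=\pm a/2$ and $4\gamma_i+\gamma_i'=a$ for
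$i,j\in B$.
\end{enumerate}
If $a=0$, it follows that all $C_t$ vanish, contrary to our assumption. So
$a\ne0$. By \eqref{eq:gam}, any two indices are joined by a step with
$\deg c_t=2$. Hence there is only one component. Since $r\ge d\ge2$, we also get
$k_i^\pm=1$ and $\gamma_i'=0$ for all $i$. Define
$y_i=\ell_i(x)+\mathrm{const}$ and $\alpha_i\in\RR$ by
$$
  h_{-\ell_i}(-\ell_i(x))=-y_i,\qquad h_{\ell_i}(\ell_i(x))=y_i+\alpha_i .
$$

\medskip
{\bf Case 2 (i).} Here $r=d+1$ and $|y|$ is a constant $N$. We number the indices
from $0$ to $d$ and normalize $a=-1$. By \eqref{eq:factor}, $\CD$ is the operator
\eqref{eq:Hahn}. On polynomials in $y_i$ it acts as in Lemma \ref{lem:supp}, with
$$
 c_+=(y_i+\alpha_i)(N-y_i),\qquad c_-=y_i(N-y_i+|\alpha|-\alpha_i).
$$
So $V$ is finite and Corollary \ref{cor:finite} applies. Both coefficients
attached to an edge are nonzero. Consequently,
\begin{equation}\label{eq:wall}
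 \text{no edge moves $y_i$ between $-1$ and $0$, or between $-\alpha_i$ and
 $1-\alpha_i$.}
\end{equation}

Suppose first that every $y_i$ vanishes somewhere on $V$. By \eqref{eq:wall} and
connectedness, $V$ is contained in the set described in \eqref{eq:W1}. If
$y\ne y'$ are in that set, choose $i,j$ with $y_i<y_i'$ and $y_j>y_j'$. The step
$\ve_i-\ve_j$ has a nonzero coefficient at $y$ and leads to a point of the set
closer to $y'$. So $V$ is the whole set, and \eqref{eq:bal} gives the weight
\eqref{eq:W1}.

Suppose next that some coordinate, say $y_0$, does not vanish on $V$. At a point
where $y_0$ is smallest we have $(y_j+\alpha_j)y_0=0$, hence $y_j=-\alpha_j$, for
all $j\ge1$. The substitution $y_i\mapsto-\alpha_i-y_i$, $0\le i\le d$, preserves
the form of \eqref{eq:Hahn}, with a new $N$. After it, $V$ contains
$(N,0,\dots,0)$. If the new $y_0$ vanishes somewhere on $V$, we are in the
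previous situation. If not, the coefficient of $\ve_j-\ve_0$ vanishes on $V$ only
where $y_j=-\alpha_j$. As $V$ is finite, $\alpha_j=-l_j$ with $l_j\in\NN_0$, and
$V$ contains the box $0\le y_j\le l_j$. By \eqref{eq:wall} it equals this box, so
that $l_j\geq 1$, and \eqref{eq:bal} gives the weight \eqref{eq:W2}.

\medskip
{\bf Case 2 (ii).} Here $r=d$. Normalize $a=4$ and put $N_i=-\alpha_i$. By
\eqref{eq:factor}, the steps $\pm2\ve_i$ and $\pm\ve_i\pm\ve_j$ have the same
coefficients as in $\CK^2$, while
$$
  c_{\ve_i}=\rho_i(N_i-y_i),\qquad c_{-\ve_i}=\sigma_iy_i
$$
with constants that may be zero. Lemma \ref{lem:supp}, applied to $\CD_{2\ve_i}$
and $y=y_i/2$, shows that $V$ is finite.

The coefficient $c_{-2\ve_i}=y_i(y_i-1)$ vanishes where $y_i$ is smallest on $V$,
so this minimum is $0$ or $1$. Likewise the maximum is $N_i$ or $N_i-1$. If the
minimum were $1$, the vanishing of $c_{-\ve_i\pm\ve_j}$ at that point would give
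$N_j=0$ for $j\ne i$. Then $y_j=0$ on $V$, which is excluded. So the minimum is
$0$ and, by symmetry, the maximum is $N_i$. By connectedness, $N_i\in\NN$ and $V$
lies in the box of integer points $0\le y_i\le N_i$.

The steps $\pm2\ve_i$, $\pm\ve_i\pm\ve_j$ connect each of the two parity classes
of the box, and their coefficients are nonzero as long as they stay in the box.
By \eqref{eq:bal}, $W=w_k\prod\binom{N_i}{y_i}$ for $|y|\equiv k \pmod 2$, with
$w_0,w_1\ge0$. If one $w_k$ is zero, then $c_{\pm\ve_i}$ vanishes on $V$, hence
identically, and we have \eqref{eq:sq} with $\rho=0$. Otherwise some
$\rho_i\ne0$, because $V$ is connected. Equation \eqref{eq:bal} for the step
$\ve_i$ at the points $0$ and $\ve_j$, $j\ne i$, gives $\rho_iw_0=\sigma_iw_1$
and $\rho_iw_1=\sigma_iw_0$. Hence $w_0=w_1$ and $\rho_i=\sigma_i$ for all $i$.
By the first equation in \eqref{eq:ab}, $\rho_i$ does not depend on $i$. This is
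\eqref{eq:sq} with $\rho\ne0$.
\end{proof}

\section{Difference equations with diagonal shifts}

\subsection{The problem of Iliev and Xu}

We now allow coefficients of arbitrary degree in \eqref{eq:D}, and take the steps
proposed in \cite[Remark 2.4]{IX},
\begin{equation}\label{eq:B}
  S\subset\{\pm e_i\}\cup\{\pm e_i\pm e_j:i\ne j\}.
\end{equation}
Operators whose coefficients agree on $V$ are identified.

\begin{theorem}\label{thm:diag}
Let $\CD$ satisfy \eqref{eq:B} and be admissible for $\mu$, and assume that $V$
determines $\Pi_{12}$. Then the coefficients have degree at most two and
$\lambda_n=an(n-1)+bn$ whenever $\CV_n\neq\{0\}$. If $d=2$ or $a\ne0$, then $\CD$
is of second order. Up to an affine change of variables and a constant factor,
\begin{enumerate}
\item if $d=2$, the pair $(\CD,\mu)$ is in family {\rm I}, in family {\rm II}, or
in family {\rm III} with $\rho=0$, whose operator is \eqref{eq:nine};
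\item if $d\ge3$ and $a\ne0$, it is in family {\rm II}.
\end{enumerate}
\end{theorem}

The proof uses a cubic commutator relation of the kind introduced by Dolan and
Grady and generalized by Terwilliger \cite{T}. The use of such relations to
restrict an operator goes back to Duistermaat and Gr\"unbaum \cite{DG}.

\begin{proof}
{\bf Step 1: the eigenvalues.}
Let $\Gamma_{i\dots j}=\sum_sc_s\,s_i\cdots s_j$. By \eqref{eq:B},
$\Gamma_{111}=\Gamma_1$ and $\Gamma_{1111}=\Gamma_{11}$. Hence the sum over $j$
in Lemma \ref{lem:Gamma} vanishes for $k=3,4$. Put $\delta_i=(E_i-E_i^{-1})/2$.
Since $E_i^{\pm1}=I\pm\delta_i+\frac12\Delta_i\nabla_i$, we have
\begin{align}\label{eq:central}
 \CD={}&\sum_i\big(\Gamma_i\delta_i+\tfrac12\Gamma_{ii}\Delta_i\nabla_i\big)
   +\sum_{i<j}\Gamma_{ij}\delta_i\delta_j\\
  &+\tfrac12\sum_{i\ne j}\Gamma_{iij}\Delta_i\nabla_i\delta_j
   +\tfrac14\sum_{i<j}\Gamma_{iijj}\Delta_i\nabla_i\Delta_j\nabla_j .\notag
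\end{align}
By Lemma \ref{lem:Gamma} we may change these coefficients by elements of $I(V)$
so that
$$
 \Gamma_i-bx_i\in\Pi_0,\quad \Gamma_{ij}-2ax_ix_j\in\Pi_1,\quad
 \Gamma_{iij}\in\Pi_2,\quad \Gamma_{iijj}\in\Pi_3,
$$
where $b\neq0$ and $i=j$ is allowed in the second relation. Then \eqref{eq:top}
holds, and we may take $\lambda_n=an(n-1)+bn$ for all $n$. Furthermore
$c_s\in\Pi_3$ and $c_s-c_{-s}\in\Pi_2$, and the four coefficients
$c_{\pm e_i\pm e_j}$ have the same cubic part. As before, $S=-S$ spans $\RR^d$.

Consider operators $Z$ in the algebra generated by the polynomials and the $X_s$.
They have adjoints by Proposition \ref{prop:adj}. We say that $Z$ has \emph{band}
$[j,k]$ if $Z\CV_n\subset\CV_{n+j}\oplus\dots\oplus\CV_{n+k}$ for all $n$. If $Z$
raises degrees by at most $k$ and $Z^*$ by at most $j$, then $Z$ has band
$[-j,k]$. Write $\ad Z=[\CD,Z]$ and
$$
 \Phi(Z)=\ad^3Z-2a\big(\CD\,\ad Z+(\ad Z)\,\CD\big)-b(b-2a)\ad Z .
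$$
The map $\Phi$ multiplies the component of $Z$ from $\CV_n$ to $\CV_m$ by
$$
 \phi(m,n)=(\lambda_m-\lambda_n)
 \big[(\lambda_m-\lambda_n)^2-2a(\lambda_m+\lambda_n)-b(b-2a)\big],
$$
which is zero for $m-n\in\{-1,0,1\}$.

Let $\deg Z$ be the largest degree of a coefficient of $Z=\sum f_uE^u$. If
$\deg Z\le m$, define the symbol $\sigma_m(Z)=\sum f_u^{(m)}(x)e^{u\cdot p}$,
where $f^{(m)}$ is the homogeneous part of degree $m$ of $f$. Symbols multiply
when operators do. If also $\deg Z'\le m'$, then $\deg[Z,Z']\le m+m'-1$, and
$\sigma_{m+m'-1}([Z,Z'])=\{\sigma_m(Z),\sigma_{m'}(Z')\}$, where
$\{f,g\}=\sum_i(\partial_{p_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{p_i}g)$.

\medskip\noindent
{\bf Step 2: there are no cubic terms.}
Suppose that the common cubic part $F$ of $c_{\pm e_1\pm e_2}$ is not zero. Let
$v=e_1+e_2$, let $\eta$ be generic with $v(\eta)=v$, and let $t$ be a step with
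$\eta(t)>0$. By \eqref{eq:Ds}, the symmetric operator $\CD_t$ raises degrees by
at most one. So it has band $[-1,1]$, and $\Phi(\CD_t)=0$ on $\RR[V]$. The term
of $\Phi(\CD_t)$ with shift $3v+t$ is $[X_v,[X_v,[X_v,X_t]]]$. It has degree at
most $9$, so it vanishes by Lemma \ref{lem:zero}.

Let $g_t$ be the highest homogeneous part of $c_t$. For any function $g(x)$,
$$
 \{Fe^{v\cdot p},\,F^kg\,e^{(t+kv)\cdot p}\}
 =F^{k+1}\Big(\partial_vg-\frac{\partial_tF}{F}\,g\Big)e^{(t+(k+1)v)\cdot p}.
$$
Hence $(\partial_v-\partial_tF/F)^3g_t=0$. This means that, if
$F(x)g_t(x)\ne0$, the function
$$
 f_t(\tau)=g_t(x+\tau v)\exp\Big(-\int_0^\tau
   \frac{\partial_tF}{F}(x+\theta v)\,d\theta\Big),
$$
defined near $\tau=0$, is a nonzero polynomial of degree at most two.

It follows that the rational function $(\partial_tF/F)(x+\tau v)$ is a difference
of logarithmic derivatives of polynomials in $\tau$, so it tends to zero as
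$\tau\to\infty$. If $M(x)\tau^m$ is the leading term of $F(x+\tau v)$ in $\tau$,
this gives $\partial_tM=0$. The steps with $\eta(t)>0$ span $\RR^d$, so $M$ is
constant. As $M$ is homogeneous of degree $3-m$, we get $m=3$.

On the other hand, each of the steps $\pm w$, where $w=e_1-e_2$, is positive for
some generic $\eta$ with $v(\eta)=v$. Since $g_{\pm w}=F$, the polynomial
$F(x+\tau v)^2=f_w(\tau)f_{-w}(\tau)$ has degree at most four in $\tau$. This
contradicts $m=3$. The same argument applies to any two indices, so all $c_s$
belong to $\Pi_2$.

From now on let $H=\sigma_2(\CD)$ and $q_t=C_t-C_{-t}$. We have to show that
$q_t=0$. The operator $X_t-c_t=c_t(E^t-I)$ raises degrees by at most one, and its
adjoint is $X_{-t}-c_t$. Therefore
\begin{equation}\label{eq:bands}
  X_t-c_t\ \text{ has band }[-2,1],\qquad X_t-c_{-t}\ \text{ has band }[-1,2].
\end{equation}

\medskip\noindent
{\bf Step 3: the case $a\ne0$.}
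Suppose that $q_t\ne0$, and put $U=\Phi(X_t-c_{-t})$ and $U'=[\CD,U]$. By
\eqref{eq:top}, $Uu\equiv\phi(n+2,n)\,q_tu$ modulo $\Pi_{n+1}$ for $u\in\Pi_n$.
Since $\phi(n+2,n)=48a^3n^3+\cdots$, the difference operator $U$ is not zero. Let
$m=\deg U$; then $m\le5$.

By \eqref{eq:bands}, $U$ maps $\CV_n$ into $\CV_{n+2}$. So $U'=\omega_nU$ on
$\CV_n$, where $\omega_n=\lambda_{n+2}-\lambda_n=4an+2a+2b$. There are constants
$\alpha,\beta$ with $\omega_{n+2}\omega_n=16a\lambda_n+\alpha\omega_n+\beta$ for
all $n$. Hence
$$
   (U')^2=16a\,U^2\CD+\alpha\,UU'+\beta\,U^2
$$
on $\RR[V]$. All terms have degree at most $2m+2\le12$, so this is an identity of
difference operators. Taking symbols, we get
$$
   \sigma_{m+1}(U')^2=16a\,\sigma_m(U)^2H .
$$
Put $\zeta_i=e^{p_i}$. The ring $\RR[x][\zeta_1^{\pm1},\dots,\zeta_d^{\pm1}]$ has
unique factorization, so $aH$ is a square in it. But setting
$\zeta_2=\dots=\zeta_d=1$ and using \eqref{eq:central}, we obtain
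$aH=a^2x_1^2(\zeta_1-1)^2/\zeta_1$, which is not a square. Hence $q_t=0$ for all
$t$.

\medskip\noindent
{\bf Step 4: the case $a=0$, $d=2$.}
Now $\ad$ multiplies the component from $\CV_n$ to $\CV_{n+j}$ by $jb$. So $x_i$,
which has band $[-1,1]$, is annihilated on $\RR[V]$ by a monic cubic polynomial
in $\ad$, and each operator in \eqref{eq:bands} by a monic quartic one. These
identities have degree at most $6$, so we may take symbols. Write
$\dot f=\{H,f\}$. We find that the third derivative of $x$ is zero and,
subtracting the two quartic identities, that the fourth derivative of $q_t(x)$ is
zero. The latter derivative equals $6q_t(\ddot x)$.

Let $P$ and $Q$ be the quadratic parts of $\frac12\Gamma_{112}$ and
$\frac12\Gamma_{221}$. By \eqref{eq:central}, $P$ and $Q$ span the same space as
the $q_t$, and $H=h+O(\|p\|^4)$, where $h=Pp_1^2p_2+Qp_1p_2^2$. We have shown
that
\begin{equation}\label{eq:flow}
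   \dddot x=0,\qquad P(\ddot x)=Q(\ddot x)=0 .
\end{equation}
Taking the terms of lowest order in $p$, we see that \eqref{eq:flow} remains true
when the dot denotes $\{h,\cdot\}$, as it will from here on.

On the set $p_2=0$ we have $\dot x_1=\dot p_1=\dot p_2=0$ and $\dot x_2=Pp_1^2$.
Hence $(P\partial_{x_2})^3x_2=0$. If $P$ had leading term $\gamma x_2^k$ in $x_2$
with $k\ge1$, the left side would have leading term $k(2k-1)\gamma^3x_2^{3k-2}$.
So $P=\kappa x_1^2$, and likewise $Q=\kappa'x_2^2$. Then
$\dot x_1=2\kappa x_1^2p_1p_2+\kappa'x_2^2p_2^2$, and at $x_2=0$ we compute
$\ddot x_1=4\kappa^2x_1^3p_1^2p_2^2$. Thus $P(\ddot x)=0$ forces $\kappa=0$. By
symmetry $\kappa'=0$, and all $q_t$ vanish.

\medskip\noindent
{\bf Step 5: conclusion.}
In both cases Theorem \ref{thm:main} applies. Family I has $a=0$. The set in
\eqref{eq:B} has $2d^2$ elements, and its convex hull has $2d(d-1)$ vertices.
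Family III has $2d^2+2d$ steps if $\rho\ne0$. If $\rho=0$ it has $2d^2$ steps,
whose convex hull has $2d$ vertices. So it occurs only for $\rho=0$ and $d=2$.
\end{proof}

\subsection{Final remarks}

Family III has more steps than \eqref{eq:old} allows. So, within the setting of
Theorem \ref{thm:main}, removing self-adjointness and the boundary conditions
produces no equation \eqref{eq:old} beyond those of \cite{IX}, up to affine
equivalence. It was observed in \cite{X} that no discrete analog of the
orthogonal polynomials on the disk had turned up. Theorem \ref{thm:main} shows
that enlarging the set of steps in \eqref{eq:new} does not produce one: the
coefficients always split into linear factors, and $V$ is always one of the
polyhedral sets listed above.

Some condition on $V$ is needed in Theorem \ref{thm:main}. Let $S$ be the root
system $E_6$, with $s\cdot s=2$, let $\mu$ be uniform on the $27$ weights of a
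minuscule representation, and put $c_s=(x\cdot s)(x\cdot s-1)/2$. Then $\CD+16I$
is the adjacency operator of the Schl\"afli graph, whose eigenspaces are
$\CV_0,\CV_1,\CV_2$; see \cite{BCN}. This operator is admissible and of second
order, and it is not in our list. Here $V$ lies on a sphere.

Two cases are not covered by this paper. We have assumed that all moments are
finite, whereas \cite{IX} also treats weights with finitely many moments. And for
the steps \eqref{eq:B} with $d\ge3$ and $a=0$, we have proved only that the
coefficients are at most quadratic. Theorem \ref{thm:main} settles this case if
$c_s-c_{-s}\in\Pi_1$, which corresponds to the assumption made in \cite{X}. We
expect that this condition always holds, but we have not proved it.

\end{document}
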